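\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Reconstruction and ergodicity of the integrable Suslov top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motion on $SO(n)$, $n\ge4$, of the Suslov top in the
Fedorov--Kozlov case, the basic integrable example of the
Euler--Poincar\'e--Suslov equations. The reduced phase space contains an open
set foliated by invariant tori, and the reconstruction problem asks whether
the motion of the body over these tori is quasi-periodic. We show that, for
almost every mass tensor, both answers occur arbitrarily close to each other.
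Over a set of tori of density one at the steady rotation, the motion is
quasi-periodic with $n-1$ frequencies. However, each of these tori is a limit
of tori over which the flow is uniquely ergodic on the whole of
$\mathbb T^{n-2}\times SO(n)$. Consequently the nonholonomic geodesic flow is
not integrable, although its reduced equations are.
\end{abstract}

\section{Introduction}

This paper concerns the geodesic flows of left-invariant metrics with
left-invariant nonholonomic constraints on compact Lie groups. Such a flow
projects to the Euler--Poincar\'e--Suslov equations on the Lie algebra.
Fedorov and Kozlov \cite{FK} found an integrable case of these equations on
$so(n)$, which describes an $n$--dimensional rigid body. Jovanovi\'c \cite{Jo}
placed it in a large family of integrable cases related to symmetric pairs and
chains of subalgebras.

In these works integrability refers to the reduced equations. For an
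unconstrained body this is enough, since the conserved angular momentum makes
the motion on the group quasi-periodic as well \cite{MF,Zu}. With constraints
the momentum is no longer conserved, and the motion on the group has to be
found from a linear equation with quasi-periodic coefficients. This is the
reconstruction problem, discussed in \cite{Jo} and in the survey \cite{FJ}.
Two facts are recorded there. Periodic solutions of the reduced equations give
quasi-periodic motions (see \cite{He,FG}). In the Fedorov--Kozlov case, Zenkov
and Bloch \cite{ZB} proved that for Diophantine frequencies the motions close
to a steady rotation are approximately quasi-periodic for an exponentially
long time. To our knowledge, the behaviour for infinite time has remained
open.

Our main result, Theorem \ref{main}, addresses this problem in every dimension
$n\ge4$ and for almost every body. Near the steady rotation, most motions are
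exactly quasi-periodic. Arbitrarily close to them there are motions in which
the body comes arbitrarily near to every orientation, and is in fact
equidistributed. So the passage from the algebra to the group, which always
works in the Hamiltonian theory, fails in the basic nonholonomic example.

Both kinds of behaviour are known for abstract linear systems with values in a
compact group. Krikorian \cite{Kr} proved reducibility for almost all members
of suitable families close to constants. Eliasson \cite{El} proved that a
generic analytic system on $\mathbb T^d\times SO(3)$ close to a constant is
uniquely ergodic, and we use his mechanism of successive resonances. In that
setting the resonant Fourier coefficients can be chosen at will. For a given
top they cannot: only finitely many parameters are available, and for $n=3$,
or for equal transversal moments of inertia, the flow is integrable. One has
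to prove that infinitely many nested resonances are really present. We do this
by continuing each of them, through complex values of the mass tensor and of
the amplitude, down to amplitude zero, where it can be computed. The idea of
opening spectral gaps by analyticity along resonance tongues is due to Puig
and Sim\'o \cite{PS}, for Schr\"odinger operators.

The paper is arranged as follows. Section 2 contains the equations and the
statement of the theorem. In section 3 we adapt Moser's method of counterterms
\cite{Mo} to the discrete symmetries of the top, and in section 4 we obtain
the quasi-periodic motions. The resonances at amplitude zero are computed in
section 5 and continued in section 6. The ergodic motions are constructed in
section 7.

\section{The Fedorov--Kozlov case}

Let $g(t)\in SO(n)$ be the position of a rigid body with mass tensor
$J=\mathrm{diag}(J_1,\dots,J_n)$, and let $\Omega=g^{-1}\dot g$. Throughout,
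$d=n-2$, the indices $k,l$ run from $3$ to $n$, and
$$
J_1>J_2>J_k>0 .
$$
The angular momentum is $J\Omega+\Omega J$ and the constraints are
$\Omega_{kl}=0$. Put $w=\Omega_{12}$, $u_k=\Omega_{1k}$, $v_k=\Omega_{2k}$.
The Euler--Poincar\'e--Suslov equations
$(J_i+J_j)\dot\Omega_{ij}=(J_i-J_j)(\Omega^2)_{ij}$, $i=1,2$, read
\begin{equation}
\dot w=-\varepsilon\sum_k u_kv_k,\qquad \dot u_k=\alpha_kwv_k,\qquad
\dot v_k=-\beta_kwu_k,
\label{eps}
\end{equation}
$$
\varepsilon=\frac{J_1-J_2}{J_1+J_2},\qquad
\alpha_k=\frac{J_1-J_k}{J_1+J_k},\qquad \beta_k=\frac{J_2-J_k}{J_2+J_k}.
$$
Let $\omega_k=\sqrt{\alpha_k\beta_k}$. Then
$(\varepsilon,\omega)\in(0,1)^{n-1}$ are analytic coordinates on the set of
mass tensors taken up to a factor.

For a vector of {\it amplitudes} $c=(c_3,\dots,c_n)$, with $c_k>0$ and
$\varepsilon|c|^2<2$, the formulas
\begin{equation}
u_k=c_k\sqrt{\alpha_k}\cos\varphi_k,\quad
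v_k=-c_k\sqrt{\beta_k}\sin\varphi_k,\quad
w=\Big(1-\frac\varepsilon2\sum_k c_k^2\cos2\varphi_k\Big)^{1/2}
\label{tori}
\end{equation}
define an invariant torus of (\ref{eps}), on which $\dot\varphi=w\,\omega$.
Together with their real multiples, which differ from them only by the scale
of time, these are the tori of \cite{FK}. The value $c=0$ gives the steady
rotation in the plane $(e_1,e_2)$. Let
$$
\mathcal M_c\cong\mathbb T^d\times SO(n),\qquad
\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d,
$$
be the invariant submanifold of the full phase space lying over the torus
(\ref{tori}).

Put $E_{ij}=e_je_i^T-e_ie_j^T$ and $E=E_{12}$. In terms of $x=g^{-1}$ and the
time $d\tau=w\,dt$, the flow on $\mathcal M_c$ is
\begin{equation}
\frac{d\varphi}{d\tau}=\omega,\qquad \frac{dx}{d\tau}=A(\varphi)x,\qquad
A=E+\frac1w\sum_k(u_kE_{1k}+v_kE_{2k}).
\label{skew}
\end{equation}
We write $\omega=\nu/\sigma$, where $\nu$ is a unit vector and
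$\sigma>\max\nu_k$. In the time $\tau/\sigma$ the frequency vector is $\nu$
and the matrix is $A_{\sigma,c}=\sigma A$. We shall keep $\varepsilon$ and
$\nu$ fixed and regard $\sigma$ and $c$ as parameters. The matrix
$A_{\sigma,c}$ is holomorphic in a complex neighbourhood of their real domain.

\begin{theorem}\label{main}
Let $n\ge4$. For every $\varepsilon$, almost every $\nu$ and almost every
$\sigma$, there is a set $K\subset\mathbb R_+^d$ of amplitudes, of Lebesgue
density one at the origin in $\mathbb R_+^d$, with the following properties.

{\rm (i)} For $c\in K$, the manifold $\mathcal M_c$ is foliated by invariant
analytic tori of dimension $n-1$. On them the flow is linear in the time $t$,
with rationally independent frequencies.

{\rm (ii)} Every point of $K$ is a limit of amplitudes $c$ for which the flow
on $\mathcal M_c$ is uniquely ergodic and every trajectory is dense in
$\mathcal M_c$.
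\end{theorem}

\begin{corollary}
For these bodies, every continuous first integral of the nonholonomic geodesic
flow is constant on each $\mathcal M_c$, $c\in K$. Every real-analytic first
integral is left-invariant, that is, it is an integral of (\ref{eps}). No open
set of full measure in the phase space is filled by invariant tori with linear
flows, even after a change of time.
\end{corollary}

{\it Proof.} The first statement follows from (ii) by continuity. The
manifolds $\mathcal M_c$, $c\in K$, and their multiples form a set of positive
measure. The derivatives of an analytic integral along left translations
vanish on this set, hence everywhere. Finally, an open set of full measure
meets this set, so it contains a point whose trajectory has closure
$\mathbb T^d\times SO(n)$. This closure is not a torus. \hfill$\square$

\begin{remark}{\rm
Some restriction on the body is necessary. If $J_3=\dots=J_n$, the reactions
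of the constraints vanish and the motions are those of the free rigid body.
The same is true for $n=3$.}
\end{remark}

\section{Symmetries and counterterms}

Let $R_j$ be the reflection $e_j\mapsto-e_j$. We also write $e_3,\dots,e_n$
for the standard basis of $\mathbb Z^d$. Denote by $\mathcal A$ the space of
analytic maps $F:\mathbb T^d\to so(n,\mathbb C)$ such that
$$
F(\varphi+\pi e_k)=R_kF(\varphi)R_k\quad\hbox{for all }k,\qquad
F(-\varphi)=-R_1F(\varphi)R_1 .
$$
It contains $A_{\sigma,c}$, and its only constant elements are the multiples
of $E$. Denote by $\mathcal G$ the group of analytic maps
$Y:\mathbb T^d\to SO(n,\mathbb C)$ such that
$$
Y(\varphi+\pi e_k)=R_kY(\varphi)R_k\quad\hbox{for all }k,\qquad
Y(-\varphi)=R_1Y(\varphi)R_1 .
$$
Let $\partial=\nu\cdot\partial/\partial\varphi$. We write $F\sim_Y\tilde F$ if
$\tilde F=Y^{-1}FY-Y^{-1}\partial Y$. This is the effect of the substitution
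$x=Y\tilde x$, and it defines an action of $\mathcal G$ on $\mathcal A$. For
$m\in\mathbb Z^d$ put $|m|=\sum|m_k|$ and $\langle m\rangle=\max(1,|m|)$. We
use the submultiplicative norms
$\Vert F\Vert_r=\sum_m|\hat F(m)|e^{r|m|}$.

From now on $|m\cdot\nu|\ge\kappa_0|m|^{-n}$ for some $\kappa_0>0$ and all
$m\ne0$. This holds for almost every $\nu$. A real number $\lambda$ is
{\it Diophantine}, with constants $\kappa\le1$ and $\ell$, if
\begin{equation}
|m'\cdot\nu-j\lambda|\ge\kappa\langle m'\rangle^{-\ell},\qquad
j\in\{0,\pm1\},\quad (m',j)\ne(0,0).
\label{dio}
\end{equation}

Resonances occur at $\lambda=m\cdot\nu$ with $m\equiv e_k \pmod 2$. For such
$m$ put
$$
T_m=\exp((m\cdot\varphi)E),\qquad
E_m=T_mE_{1k}T_m^{-1}=\cos(m\cdot\varphi)E_{1k}+\sin(m\cdot\varphi)E_{2k}.
$$
The plane $\mathfrak a_m=\{b_0E+b_1E_m\}$ lies in $\mathcal A$, and we put
$|b|=|b_0|+|b_1|$. The map $U_\vartheta=T_m\exp(\vartheta E_{2k})T_m^{-1}$
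belongs to $\mathcal G$. For $(b_0,b_1)=\rho(\cos\vartheta,\sin\vartheta)$,
\begin{equation}
(m\cdot\nu)E+b\ \sim_{U_\vartheta}\ (m\cdot\nu+\rho)E,\qquad
\rho\,U_\vartheta EU_\vartheta^{-1}=b .
\label{tilt}
\end{equation}

We consider normal forms $N=\lambda E+b$ of two types.

\smallskip
(a) $\lambda$ satisfies (\ref{dio}) and $b=0$. We put
$\mathfrak a=\mathbb CE$.

(b) $\lambda=m\cdot\nu$ and $b\in\mathfrak a=\mathfrak a_m$, where
$\Vert b\Vert_r\le1$, $b_0^2+b_1^2=\rho^2$, and
\begin{equation}
|(m'-jm)\cdot\nu-j'\rho|\ge\kappa\langle m'\rangle^{-\ell},\qquad
j,j'\in\{0,\pm1\},\quad m'\ne jm .
\label{dio2}
\end{equation}

The eigenvalues of $\mathrm{ad}\,E$ are $ij$, $j\in\{0,\pm1\}$. So the
operator $\mathcal L_0=\partial-\lambda\,\mathrm{ad}\,E$ is diagonal on
Fourier modes, with eigenvalues $i(m'\cdot\nu-j\lambda)$. In both cases the
symmetries show that its kernel in $\mathcal A$ is exactly $\mathfrak a$. Let
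$\Pi$ be the corresponding projection onto $\mathfrak a$. It is bounded in all
the norms, uniformly in $m$. Put $\mathcal L=\partial-\mathrm{ad}\,N$.

\begin{lemma}\label{kam}
There is a constant $C=C(n,\ell,r)$ with the following property. If
$F\in\mathcal A$ and $\Vert F\Vert_r\le\kappa^3/C$, then there are
$\Lambda\in\mathfrak a$ and $Y\in\mathcal G$ such that
$$
N+F-\Lambda\sim_YN,
$$
$$
\Vert Y-1\Vert_{r/2}\le C\kappa^{-3}\Vert F\Vert_r,\qquad
\Vert\Lambda-\Pi F\Vert_{r/2}\le C\kappa^{-3}\Vert F\Vert_r^2,
$$
$$
\Vert Y-1-\mathcal L^{-1}(F-\Pi F)\Vert_{r/2}\le C\kappa^{-6}\Vert F\Vert_r^2.
$$
They depend holomorphically on $F$ and, for fixed $\rho$, on $b$. They are
real for real data. If $F\in\mathfrak a$, then $\Lambda=F$ and $Y=1$.
\end{lemma}

{\it Proof.} The operator $\mathrm{ad}\,b$ commutes with $\mathcal L_0$ and
satisfies $(\mathrm{ad}\,b)^3=-\rho^2\mathrm{ad}\,b$. Hence, on the eigenspace
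of $\mathcal L_0$ with eigenvalue $\mu\ne0$,
$$
\mathcal L^{-1}=\frac1\mu+\frac{\mathrm{ad}\,b}{\mu^2+\rho^2}
+\frac{(\mathrm{ad}\,b)^2}{\mu(\mu^2+\rho^2)} .
$$
We apply the scalar factors first and the powers of $\mathrm{ad}\,b$
afterwards. By (\ref{dio}) or (\ref{dio2}), if $f\in\mathcal A$ and $\Pi f=0$,
then
$$
\Vert\mathcal L^{-1}f\Vert_{r'-s}\le C\kappa^{-3}s^{-3\ell}\Vert f\Vert_{r'},
\qquad 0<s<r'\le r .
$$
Moreover, $\exp(\mathcal L^{-1}f)\in\mathcal G$.

Suppose that $N+F-\Lambda\sim_YN+e$ with $Y$ close to $1$. There is a unique
$\Lambda'\in\mathfrak a$ for which $f=e-Y^{-1}\Lambda'Y$ satisfies $\Pi f=0$,
and $\Vert\Lambda'\Vert_{r'}\le C\Vert e\Vert_{r'}$. Put
$X=\mathcal L^{-1}f$, and replace $\Lambda$ by $\Lambda+\Lambda'$ and $Y$ by
$Y\exp X$. The new error is
$$
\int_0^1\big(\exp(-\mathrm{ad}X)-\exp(-\theta\,\mathrm{ad}X)\big)f\,d\theta .
$$
Its norm in the width $r'-s$ is at most
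$C\kappa^{-3}s^{-3\ell}\Vert e\Vert_{r'}^2$. Start from $\Lambda=0$, $Y=1$,
$e=F$, and take $s=r/4,r/8,\dots$. The iteration converges quadratically and
gives the three estimates. Each step is holomorphic and preserves reality. If
$F\in\mathfrak a$, the error vanishes after the first step. \hfill$\square$

\medskip
We shall also need a measure estimate. Suppose that
$|m\cdot\nu-\lambda_0|\ge2\kappa\langle m\rangle^{-n}$ for all $m$ in some
subset of $\mathbb Z^d$. Then
\begin{equation}
\mathrm{mes}\{\lambda\in(\lambda_0,\lambda_0+s):\
|m\cdot\nu-\lambda|<\kappa\langle m\rangle^{-3n}
\hbox{ for some such }m\}=O(s^2).
\label{mes}
\end{equation}
Indeed, only those $m$ with $\langle m\rangle^n\ge\kappa/s$ contribute.

\section{Quasi-periodic motions}

For a large integer $j$, let $D_j$ be the set of
$\lambda\in[\max\nu_k+1/j,\,j]$ that are Diophantine with constants $1/j$ and
$3n$, and are rationally independent of the $\nu_k$. By (\ref{mes}), almost
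every $\sigma$ is a point of right density of some $D_j$. Define
$$
Q_\sigma(c)=\sigma\sum_k
\frac{\alpha_k+\beta_k-2\omega_k^2}{4(1-\omega_k^2)}\,c_k^2 .
$$
This form is positive definite, since $\alpha_k+\beta_k\ge2\omega_k$ and
$\omega_k<1$.

\begin{lemma}\label{first}
There is $\delta_j>0$ such that for every $\lambda\in D_j$ there are
holomorphic functions $\sigma_\lambda(c)$ and $Y\in\mathcal G$ of
$|c|<\delta_j$ with
$$
A_{\sigma_\lambda(c),c}\sim_Y\lambda E .
$$
They are real for real $c$, and equal $\lambda$ and $1$ at $c=0$. If
$\sigma_\lambda(c)=\sigma_{\lambda'}(c')=\sigma$ for real $c,c'$, then,
uniformly on $D_j$,
\begin{equation}
\lambda-\lambda'=Q_\sigma(c)-Q_\sigma(c')+O\big((|c|+|c'|)^2|c-c'|\big).
\label{twist}
\end{equation}
The same formula holds with $(\lambda',c')=(\sigma,0)$.
\end{lemma}

{\it Proof.} Apply Lemma \ref{kam} to $N=\lambda E$ and
$F=A_{\sigma,c}-\lambda E$. The counterterm is
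$\big(\sigma-\lambda+O((|\sigma-\lambda|+|c|)^2)\big)E$. By the implicit
function theorem it vanishes at a unique
$\sigma=\sigma_\lambda(c)=\lambda+O(|c|^2)$.

We have $A_{\sigma,c}=\sigma E+A^1(c)+O(|c|^3)$ and $Y=1+X(c)+O(|c|^2)$. Here
$A^1$ and $X$ are linear in $c$, and $\partial X-\sigma[E,X]=A^1$. Explicitly,
$$
X(c)=\sum_k\frac{c_k}{1-\omega_k^2}
\Big((\sqrt{\beta_k}-\omega_k\sqrt{\alpha_k})\sin\varphi_k\,E_{1k}
+(\sqrt{\alpha_k}-\omega_k\sqrt{\beta_k})\cos\varphi_k\,E_{2k}\Big).
$$
Let $Y'$ correspond to $(\lambda',c')$ and put $H=Y'^{-1}Y$. Then
$$
\partial H=Y'^{-1}(A_{\sigma,c}-A_{\sigma,c'})Y+\lambda'EH-\lambda HE .
$$
Multiply by $E$, take the trace and average over $\mathbb T^d$. Denoting the
average by a bar, we get
$$
(\lambda-\lambda')\,\overline{\mathrm{tr}\,(E^2H)}
=\overline{\mathrm{tr}\,\big(EA^1(c-c')X(c+c')\big)}
+O\big((|c|+|c'|)^2|c-c'|\big).
$$
The first term on the right is $-2(Q_\sigma(c)-Q_\sigma(c'))$, and
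$\mathrm{tr}\,(E^2H)=-2+O(|c|+|c'|)$. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{main} {\rm(i)}.} Let $\sigma$ be a point of right
density of $D_j$. Let $K$ be the set of sufficiently small
$c\in\mathbb R_+^d$ such that $\sigma_\lambda(c)=\sigma$ for some
$\lambda\in D_j$. It is a Borel set, because the iteration in Lemma \ref{kam}
is continuous in $\lambda$ for fixed Diophantine constants.

Fix a ray $c=yc^0$, $|c^0|=1$. By (\ref{twist}) with $c'=0$ and the
intermediate value theorem, every $\lambda\in D_j$ slightly larger than
$\sigma$ comes from a point of $K$ on this ray. For two such points,
$$
\lambda-\lambda'=Q_\sigma(c^0)(y^2-y'^2)(1+O(y+y')).
$$
So $K$ has density one at the origin along every ray, and hence in
$\mathbb R^d_+$.

For $c\in K$, the manifold $\mathcal M_c$ is foliated by the tori
$x=Y(\varphi)\exp(\theta E)x_0$. On them $\dot\varphi=w\nu/\sigma$ and
$\dot\theta=w\lambda/\sigma$. Let $\bar w^{-1}$ be the mean value of $w^{-1}$,
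and let $\psi$ be an analytic solution of $\partial\psi=\bar w/w-1$. The
angles $\varphi+\nu\psi$ and $\theta+\lambda\psi$ rotate with the constant
frequencies $\bar w\nu/\sigma$ and $\bar w\lambda/\sigma$. \hfill$\square$

\begin{remark}{\rm
Since $SO(n)$ has rank $[n/2]$, one might expect $[n/2]$ new frequencies. Only
one appears, because the reflections $R_k$ exclude every constant term except
$E$.}
\end{remark}

\section{Resonances}

For each $k$ fix an index $l\ne k$. This is where we use $n\ge4$. We consider
the resonances
\begin{equation}
m=2Me_l-(2L+1)e_k,\qquad M\ge1,\quad L\ge0 .
\label{m}
\end{equation}
The next lemma says that none of them is absent along a curve issuing from
amplitude zero.

\begin{lemma}\label{gap}
For every $\varepsilon$ and almost every $\nu$ the following holds. Let $m$ be
as in (\ref{m}), let $\lambda=m\cdot\nu>\max_j\nu_j$, and let
$c^0\in\mathbb R_+^d$. Then there is no holomorphic germ
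$z\mapsto(\sigma(z),y(z),Y_z)$, $Y_z\in\mathcal G$, such that
$$
\sigma(0)=\lambda,\quad y(0)=0,\quad y\not\equiv0,\quad Y_0=1,\qquad
A_{\sigma(z),y(z)c^0}\sim_{Y_z}\lambda E .
$$
\end{lemma}

{\it Proof. Step 1: the obstruction.} The matrix $A-E$ is a convergent power
series, without constant term, in the variables $c_je^{\pm i\varphi_j}$. Keep
$Z_k=c_ke^{-i\varphi_k}$ and $Z_l=c_le^{i\varphi_l}$, and set the other
variables equal to zero. This amounts to taking
$$
u_k=\tfrac12\sqrt{\alpha_k}Z_k,\quad v_k=-\tfrac i2\sqrt{\beta_k}Z_k,\quad
u_l=\tfrac12\sqrt{\alpha_l}Z_l,\quad v_l=\tfrac i2\sqrt{\beta_l}Z_l,
$$
$$
w^2=1-\tfrac\varepsilon4(Z_k^2+Z_l^2).
$$
Let a prime denote
$d/d\tau=i(\omega_lZ_l\partial_{Z_l}-\omega_kZ_k\partial_{Z_k})$. For a vector
$x$ put $\zeta_\pm=x_1\pm ix_2$. The equation $x'=Ax$ becomes
\begin{equation}
\zeta_\pm'\mp i\zeta_\pm=-\frac1w\sum_{j=k,l}(u_j\pm iv_j)x_j,\qquad
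x_j'=\frac1w(u_jx_1+v_jx_2).
\label{vec}
\end{equation}
We look for a power series solution with constant term $e_k$. In its monomials
$Z_k^aZ_l^b$, the pair $(a,b)$ is (odd, even) for $\zeta_\pm$, (even, even)
for $x_k$, and (odd, odd) for $x_l$. The coefficients are found recursively.
The divisors are $b\omega_l-a\omega_k\mp1$ for $\zeta_\pm$ and
$b\omega_l-a\omega_k$ for $x_k,x_l$.

Let $(\omega_k,\omega_l)$ lie on the segment
\begin{equation}
2M\omega_l-(2L+1)\omega_k=1,\qquad 0<\omega_k,\omega_l<1 .
\label{seg}
\end{equation}
If $\omega_k/\omega_l$ is irrational, then, apart from the constant term, the
only vanishing divisor is that of $Z_k^{2L+1}Z_l^{2M}$ in $\zeta_+$. Let $f_a$
be the coefficient of $Z_k^aZ_l^{2M}$ on the right side of the equation for
$\zeta_+$. The obstruction to solving (\ref{vec}) is $f_{2L+1}$. It is a
meromorphic function of $\omega_k$ along (\ref{seg}). This remains true at the
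end $\omega_k=0$, where $\alpha_k=\varepsilon$ and
$\sqrt{\beta_k}=\omega_k/\sqrt{\alpha_k}$ vanishes.

\smallskip
{\it Step 2: $f_{2L+1}$ is not identically zero.} When only one variable $Z_j$
is present, the top is the Euler top. Its angular momentum gives the exact
solution
\begin{equation}
x=\frac{(J_2+J_j)v_je_1-(J_1+J_j)u_je_2}{J_1+J_2}+we_j .
\label{euler}
\end{equation}
Taking $j=k$, we see that the coefficients with $b=0$ are regular at
$\omega_k=0$. So are those with $0<b<2M$, since their divisors do not vanish
there. In particular $f_1$ is regular. For $b=2M$, the divisors of $x_k$ and
$\zeta_-$ tend to $1$ and $2$. The coefficient $\zeta_a$ of $Z_k^aZ_l^{2M}$ in
$\zeta_+$ satisfies
$$
i(2L+1-a)\omega_k\,\zeta_a=f_a .
$$
By induction on odd $a$, its pole has order at most $(a+1)/2$. Passing from
$\zeta_a$ to $x_k$ and back to $\zeta_+$ in (\ref{vec}) gives
$f_{a+2}=(i\varepsilon/8)\zeta_a$, up to terms with a pole of lower order.
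Therefore
$$
f_{2L+1}=\frac1{L!}\Big(\frac{\varepsilon}{16\,\omega_k}\Big)^L
\big(f_1|_{\omega_k=0}+O(\omega_k)\big).
$$

Suppose that $f_1=0$ at $\omega_k=0$, $\omega_l=1/2M$. Then the coefficient
$\xi(Z_l)$ of $Z_k$ in $x$ extends to a formal power series solution of
$$
\xi'=A\xi-\frac{\sqrt\varepsilon}{2w}\,e_1,
$$
where now $Z_k=0$. Put $S=\sqrt\varepsilon Z_l/2$, so that $w^2=1-S^2$. The
solution (\ref{euler}) with $j=l$ has the form $S(p_1e_1+p_2e_2)+we_l$. Here
$p_1\ne0$ because $\beta_l\ne0$, and $p_1^2+p_2^2=1$ because solutions have
constant length. We complete it to an orthonormal frame by
$$
\mathbf n=w(p_1e_1+p_2e_2)-Se_l,\qquad \mathbf b=-p_2e_1+p_1e_2 .
$$
The vector $\mathbf b$ is constant, and substitution gives
$\mathbf b\cdot A\mathbf n=1/w$. The function $q=S/(1+w)$ satisfies
$q'/q=i\omega_l/w$. Hence $h=q^{-2M}(\mathbf n+i\mathbf b)$ solves $h'=Ah$,
and
$$
(h\cdot\xi)'=-\frac{\sqrt\varepsilon}{2}\,\frac{h_1}{w}.
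$$
The left side is a Laurent series in $S$ without constant term. But
$w=(1-q^2)/(1+q^2)$, so the constant term of $h_1/w$ is
$$
\mathrm{Res}\,\frac{h_1\,dS}{Sw}
=\mathrm{Res}\,\frac{(p_1w-ip_2)\,dq}{q^{2M+1}}=2(-1)^Mp_1\ne0 .
$$
This contradiction shows that $f_{2L+1}\not\equiv0$.

The ratio $\omega_k/\omega_l$ is a coordinate on (\ref{seg}). So, after
excluding countably many values of each ratio $\nu_k/\nu_l$, we have
$f_{2L+1}\ne0$ at $\omega=\nu/(m\cdot\nu)$ for all $m$ under consideration.

\smallskip
{\it Step 3.} Suppose that the germ exists. The vectors $Y_ze_k$,
$Y_zT_me_1$ and $Y_zT_me_2$ solve $\partial x=\sigma Ax$ and satisfy
$x(\varphi+\pi e_j)=(-1)^{\delta_{jk}}R_jx(\varphi)$. Since $Y_0=1$, they have
a linear combination $x$, holomorphic in $z$, with
$$
\hat x_k(0)=1,\qquad \hat\zeta_+(m)=\hat\zeta_-(-m)=0 .
$$
All the other Fourier components allowed by the symmetry have nonzero divisors
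at $z=0$.

The Fourier coefficient of $A-E$ with index $m'$ is
$O(y^{\langle m'\rangle})$. The equation therefore gives, by induction on $s$,
that $\hat x(m')=O(y^{\min(s,|m'|)})$ for every $m'$. Thus
$\hat x(m')=O(y^{|m'|})$. Let $m'$ lie coordinatewise between $0$ and $m$. In
the equation with index $m'$, the terms of order $y^{|m'|}$ involve only
indices between $0$ and $m'$, and only monomials in $Z_k,Z_l$. So the leading
coefficients of the $\hat x(m')$ obey the recursion of step 1. The equation
for $\hat\zeta_+(m)$ then gives $f_{2L+1}=0$, which is false. \hfill$\square$

\medskip
From now on $\nu$ is as in Lemma \ref{gap}.

\section{Continuation of resonances}

Fix a ray $c=yc^0$ and write $p=(\sigma,y)$, $A_p=A_{\sigma,yc^0}$. A
{\it leaf} consists of a connected Riemann surface $\Sigma$ with a base point
$z_0$, a Diophantine number $\lambda$ rationally independent of the $\nu_k$,
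and holomorphic maps $z\mapsto p(z)=(\sigma(z),y(z))$ and
$z\mapsto Y_z\in\mathcal G$ such that
$$
A_{p(z)}\sim_{Y_z}\lambda E,\qquad p(z_0)=(\lambda,0),\qquad Y_{z_0}=1,\qquad
y\not\equiv0 .
$$
The map $Y$ is required to be holomorphic, near each point, with respect to
some norm $\Vert\cdot\Vert_r$. A point of $\Sigma$ is called {\it real} if
$p$ and $Y$ are real on the real axis of some local coordinate centred at it.
Lemma \ref{first} provides leaves on which $y$ is a coordinate.

At a real point, $Y_zEY_z^{-1}$ generates the rotation of the fibres of the
invariant tori. We shall show that an arbitrarily small change of the
amplitude tilts this generator by a definite angle towards any of the
directions $e_k$. The new parameter value again lies on a leaf, so the
operation can be repeated.

\begin{proposition}\label{step}
To every leaf one can assign a countable family of leaves, called its
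successors, and a countable set $\mathcal S$, with the following property. Let
$z_*$ be a real point with $\sigma(z_*)\notin\mathcal S$. For every $k$ and
every $\eta>0$, some successor has a real point, with data
$(\tilde\sigma,\tilde y,\tilde Y)$, such that
$$
\tilde\sigma=\sigma(z_*),\qquad |\tilde y-y(z_*)|<\eta,\qquad
\sup_\varphi\big|\tilde YE\tilde Y^{-1}-Y_{z_*}BY_{z_*}^{-1}\big|<\eta .
$$
Here $B=B_0E+B_1E_m$ for some $m\equiv e_k\pmod2$, with real $B_0,B_1$ such
that $B_0^2+B_1^2=1$ and $|B_1|\ge1/4$.
\end{proposition}

{\it Proof. Step 1: preliminary choices.} Let $\chi(z)$ be the mean value of
the $E$--component of $Y_z^{-1}(\partial A_p/\partial\sigma)Y_z$ at $p=p(z)$.
It is holomorphic and $\chi(z_0)=1$. We put into $\mathcal S$ the values of
$\sigma$ at the zeros of $\chi$ and of $d\sigma$; this is a countable set.

Exhaust $\Sigma\setminus\{\chi=0\}$ by a sequence of connected, relatively
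compact open sets $W\ni z_0$, and fix one of them. There is $r>0$ such that,
for $z\in W$ and small $\delta\in\mathbb C$,
$$
A_{p(z)+(\delta,0)}\sim_{Y_z}\lambda E+\delta F(z,\delta),\qquad
\Vert F\Vert_{16r}\le C,\qquad |\chi|\ge1/C .
$$
The constants below depend on $W$ (and, in step 4, on $z_*$), but not on
$\eta$ and $m$. We take $\eta$ small, from the sequence $1/j$, and then $m$
large. It suffices to prove the estimates of the proposition with $C\eta$ in
place of $\eta$.

Chebyshev's theorem \cite[Theorem 24]{Kh} states that for irrational $\theta$
and real $\theta'$, the inequality $|M\theta-L-\theta'|<3/M$ has infinitely
many integer solutions with $M>0$. It gives an infinite sequence of vectors
(\ref{m}) for which $\lambda_m=m\cdot\nu$ satisfies
$$
|\lambda_m-\lambda|\le C/|m| .
$$
These $m$ satisfy (\ref{dio2}) for $\rho=0$ with constants independent of $m$.
Indeed, let $\lambda$ have constants $\kappa,\ell$. If
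$\langle m'\rangle^\ell\le\kappa|m|/2C$, the inequality is inherited from
$\lambda$. Otherwise $|m'-jm|\le C'\langle m'\rangle^\ell$, and it follows
from the condition on $\nu$, with the exponent $n\ell$.

Finally, (\ref{mes}) with $\lambda_0=0$ gives a countable set $\mathcal R$ of
positive numbers which meets $[2s,3s]$ for every small $s>0$, and whose
elements are rationally independent of the $\nu_k$ and satisfy
\begin{equation}
|m'\cdot\nu-\rho|\ge\tfrac12\kappa_0|m'|^{-3n},\qquad m'\ne0 .
\label{rho}
\end{equation}

\smallskip
{\it Step 2: the exact resonance.} For $|\delta|\le\eta$, apply Lemma
\ref{kam} to $N=\lambda_mE$ and the perturbation
$(\lambda-\lambda_m)E+\delta F$. We obtain $Y^1$ and $\Lambda=aE+GE_m$,
holomorphic in $(z,\delta)$, with
\begin{equation}
A_{p(z)+(\delta,0)}\sim_{Y_zY^1}\lambda_mE+(Y^1)^{-1}\Lambda Y^1,
\label{res}
\end{equation}
$$
\Vert Y^1-1\Vert_{8r}\le C\eta,\qquad |G|\le C\eta e^{-8r|m|},\qquad
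a=\lambda-\lambda_m+\chi(z)\delta+O(\eta^2).
$$
For $\delta=0$ we have exactly $a=\lambda-\lambda_m$. So we may use $a$, with
$|a|\le\eta/C$, as a coordinate instead of $\delta$, and
$$
|\delta(z,a)|\le C(|a|+1/|m|).
$$
At $z=z_0$ the perturbation is a multiple of $E$. Hence there $Y^1=1$, $G=0$,
and $\sigma(z_0)+\delta=\lambda_m+a$.

If $G(z,0)$ vanished identically, (\ref{res}) with $a=0$ would give a germ at
$z_0$ of the kind excluded by Lemma \ref{gap}. So $G(z,0)$ has countably many
zeros in $W$. We add to $\mathcal S$ the values of $\sigma(z)+\delta(z,0)$ at
these zeros.

\smallskip
{\it Step 3: the successors.} Put $s_m=e^{-6r|m|}$ and let
$\rho\in\mathcal R$, $\rho\le s_m/10$. Consider the three-dimensional complex
manifold of triples $(z,a,b)$ with
$$
z\in W,\qquad |a|<s_m,\qquad b\in\mathfrak a_m,\quad b_0^2+b_1^2=\rho^2,\quad
|b_1|<s_m/4 .
$$
Apply Lemma \ref{kam} again, in the width $2r$, to $N=\lambda_mE+b$ and the
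perturbation $(Y^1)^{-1}\Lambda Y^1-b$. The norm of this perturbation is at
most $C(|\Lambda|+|b|)e^{2r|m|}\le Ce^{-4r|m|}$. By (\ref{rho}), condition
(\ref{dio2}) holds with $\ell=3n$ and $\kappa=|m|^{-3n}/C$. So the lemma
applies for large $m$. It gives $Y^2$, which tends to $1$ as $|m|\to\infty$,
and a counterterm
\begin{equation}
\Lambda^2=\Lambda-b+O\big(\eta(|\Lambda|+|b|)\big).
\label{second}
\end{equation}
Here we used $\Pi((Y^1)^{-1}\Lambda Y^1)=\Lambda+O(\eta|\Lambda|)$, and the
fact that the quadratic error is at most
$C|m|^{9n}e^{-2r|m|}(|\Lambda|+|b|)$.

Let $\mathcal C$ be the analytic set $\Lambda^2=0$. On it, (\ref{second}) and
$|b_0|\le\rho+|b_1|$ give
$$
|b_1|\le2|G|+C\eta\rho\le s_m/8,\qquad |a|\le2|b|\le 3s_m/4 .
$$
So the projection $\mathcal C\to W$ is proper. Its fibres are compact analytic
subsets of an affine space, hence finite. Since $\mathcal C$ is given by two
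equations, each of its irreducible components has dimension at least one. It
follows that each component is a curve which maps {\it onto} $W$.

Let $\tilde\Sigma$ be the universal covering of the normalization of a
component, and choose its base point over $z_0$. At this point the
perturbation $aE-b$ belongs to $\mathfrak a_m$. Thus $Y^2=1$ and
$b=aE=\tilde\rho E$, where $\tilde\rho=\pm\rho$. Write
$(b_0,b_1)=\tilde\rho(\cos\vartheta,\sin\vartheta)$, with $\vartheta$
holomorphic on $\tilde\Sigma$ and zero at the base point. By (\ref{tilt}), the
data
$$
\tilde p=p(z)+(\delta(z,a),0),\qquad \tilde Y=Y_zY^1Y^2U_\vartheta,\qquad
\tilde\lambda=\lambda_m+\tilde\rho
$$
define a leaf. The number $\tilde\lambda$ is Diophantine by (\ref{rho}).

The successors are all the leaves obtained in this way, as $W$, $k$, $\eta$,
$m$, $\rho$ and the component vary. We add to $\mathcal S$ the values of
$\tilde\sigma$ at the singular points of all the curves $\mathcal C$. The
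successors and $\mathcal S$ are countable.

\smallskip
{\it Step 4: real points.} Let $\sigma_*=\sigma(z_*)\notin\mathcal S$, take
$W\ni z_*$, and use a real local coordinate at $z_*$. We have
$d\sigma(z_*)\ne0$, and $\delta$ is uniformly small. So for large $m$ the
equation
$$
\sigma(z)+\delta(z,a)=\sigma_*
$$
has a solution $z(a)$, $|a|<s_m$. It is real for real $a$, has a bounded
derivative, and tends to $z_*$ as $|m|\to\infty$. By the choice of
$\mathcal S$, the number $\gamma=G(z(0),0)$ is not zero. By the Cauchy
estimates,
$$
|G(z(a),a)-\gamma|\le Ce^{-8r|m|}|a| .
$$

Choose $\rho\in\mathcal R\cap[2|\gamma|,3|\gamma|]$. On the real rectangle
$$
|a|\le4|\gamma|,\qquad |b_1-\gamma|\le|\gamma|/4,
$$
put $z=z(a)$ and $b_0=\sqrt{\rho^2-b_1^2}$. Write
$\Lambda^2=\Lambda_0^2E+\Lambda_1^2E_m$. By (\ref{second}),
$$
(a-\Lambda^2_0,\ b_1+\Lambda^2_1)=(b_0,\gamma)+O(\eta|\gamma|).
$$
This is a continuous map of the rectangle into itself. Its fixed point lies on
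$\mathcal C$, and has $\tilde\sigma=\sigma_*$ and $|b_1|\ge\rho/4$.

Since $\sigma_*\notin\mathcal S$, this point of $\mathcal C$ is smooth. Near
it the curve is invariant under complex conjugation. So it gives a real point
of a successor. Finally, $U_\vartheta EU_\vartheta^{-1}=b/\tilde\rho$ and
$Y_zY^1Y^2=Y_{z_*}+O(\eta)$. The required estimates hold with
$B=b/\tilde\rho$. \hfill$\square$

\begin{remark}{\rm
The proof uses no lower bound for the size $\gamma$ of the resonance. At other
points of $W$ the function $G$ may be much larger than $\rho$. There the curve
$\mathcal C$ has no real points, but it still reaches amplitude zero through
the complex domain.}
\end{remark}

\section{Ergodic motions}

We now prove Theorem \ref{main} (ii). Choose a countable dense set of unit
vectors $c^0\in\mathbb R^d_+$, and a countable dense subset of each $D_j$.
Take the corresponding leaves of Lemma \ref{first}, their successors, the
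successors of those, and so on. This is a countable family of leaves. So the
union of their sets $\mathcal S$ is countable. Fix $\sigma$ as in section 4
and outside this union.

On one of the chosen rays, call an amplitude $yc^0$, with $y>0$ and
$\varepsilon y^2<2$, {\it good} if $(\sigma,y)$ comes from a real point of one
of these leaves. By (\ref{twist}), every point of $K$ is a limit of good
amplitudes: it suffices to approximate its $\lambda$ and its direction by the
chosen ones. Therefore the theorem follows from the next statement.

\begin{proposition}
Let $\mathcal Y$ be the closure, in the interval $0<y<\sqrt{2/\varepsilon}$,
of the set of good values on one of the chosen rays. For $y$ in a residual
subset of $\mathcal Y$, the flow on $\mathcal M_{yc^0}$ is uniquely ergodic
and every trajectory is dense.
\end{proposition}

{\it Proof.} Let $V$ be a nontrivial irreducible unitary representation of
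$SO(n)$. The flow (\ref{skew}) induces a unitary group on
$L^2(\mathbb T^d,V)$, whose fixed vectors are the solutions of
$\partial v=A_{\sigma,yc^0}\,v$. Let $P_y$ be the orthogonal projection onto
them. For each $f$, the mean ergodic theorem represents $y\mapsto P_yf$ as a
pointwise limit of continuous maps. By Baire's theorem, its restriction to
$\mathcal Y$ is continuous at the points of a residual set. Let $y_\infty$ be
a common point of continuity for all $V$ and all $f$ in countable dense
subsets. We claim that $h=P_{y_\infty}f$ is zero.

Let $y$ be good, with data $Y$ and $\lambda$. Since $\lambda$ is rationally
independent of the $\nu_k$, every solution of
$\partial\tilde v=\lambda E\tilde v$ is annihilated by $E$. Hence
$$
(YEY^{-1})\,P_yf=0 .
$$
Given $\eta>0$, choose a good $y$ so close to $y_\infty$ that
$\Vert P_{y'}f-h\Vert<\eta$ for all $y'\in\mathcal Y$ in a neighbourhood of
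$y$. For each $k$, Proposition \ref{step} gives a good value $y_k$ in this
neighbourhood, together with a matrix function $B^k$. Applying the last
identity at $y$ and at every $y_k$, we get for $\tilde h=Y^{-1}h$
$$
\Vert E\tilde h\Vert+\sum_k\Vert B^k\tilde h\Vert\le C\eta ,
$$
where $C$ depends only on $V$ and $f$.

At every point $\varphi$, the matrices $E$ and $B^k(\varphi)$ generate the
algebra spanned by $E,E_{1k},E_{2k}$. So $E,B^3(\varphi),\dots,B^n(\varphi)$
generate $so(n)$, and they have no common null vector in $V$. The conditions
$B_0^2+B_1^2=1$ and $|B_1|\ge1/4$ confine these tuples to a compact set.
Therefore
$$
|v|\le C\Big(|Ev|+\sum_k|B^k(\varphi)v|\Big),\qquad v\in V,
$$
with $C$ depending only on $V$. Thus $\Vert h\Vert\le C\eta$ for every $\eta$,
and $h=0$.

We have shown that $P_{y_\infty}=0$ for every nontrivial $V$. By the
Peter--Weyl theorem, an invariant $L^2$ function on $\mathbb T^d\times SO(n)$
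depends only on $\varphi$, and so it is constant. Hence the Haar measure is
ergodic for (\ref{skew}).

Unique ergodicity follows by Furstenberg's argument \cite{Fu}. Right
translations of $x$ commute with the flow and preserve the Haar measure. So
the set of points generic for the Haar measure consists of whole fibres, over
a set of full measure in $\mathbb T^d$. Any other ergodic measure projects to
the Lebesgue measure of $\mathbb T^d$. It would therefore have a generic point
in this set, which is impossible.

The unique invariant measure has full support, so all trajectories are dense.
Both properties survive the change of time $d\tau=w\,dt$. \hfill$\square$

\begin{remark}{\rm
A good value is not ergodic, so $\mathcal Y$ has no isolated points. Hence
every neighbourhood of a point of $K$ contains uncountably many ergodic
amplitudes. By part (i) of the theorem, the ergodic amplitudes have density
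zero at the origin.}
\end{remark}

\begin{remark}{\rm
Theorem \ref{main} describes the motion over tori close to the steady
rotation. It does not decide which behaviour is typical in measure for large
amplitudes, nor whether the ergodic amplitudes are residual in an open set.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{El} L. H. Eliasson, Ergodic skew-systems on
$\mathbb T^d\times SO(3,\mathbb R)$, {\it Ergodic Theory Dynam. Systems}
{\bf 22} (2002), 1429--1449.

\bibitem{FG} F. Fass\`o and A. Giacobbe, Geometry of invariant tori of certain
integrable systems with symmetry and an application to a nonholonomic system,
{\it SIGMA} {\bf 3} (2007); arXiv:math/0703665.

\bibitem{FJ} Yu. N. Fedorov and B. Jovanovi\'c, Integrable nonholonomic
geodesic flows on compact Lie groups, arXiv:math-ph/0408037.

\bibitem{FK} Yu. N. Fedorov and V. V. Kozlov, Various aspects of
$n$-dimensional rigid body dynamics, {\it Amer. Math. Soc. Transl. Ser. 2}
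{\bf 168} (1995), 141--171.

\bibitem{Fu} H. Furstenberg, Strict ergodicity and transformation of the
torus, {\it Amer. J. Math.} {\bf 83} (1961), 573--601.

\bibitem{He} J. Hermans, A symmetric sphere rolling on a surface,
{\it Nonlinearity} {\bf 8} (1995), 493--515.

\bibitem{Jo} B. Jovanovi\'c, Geometry and integrability of
Euler--Poincar\'e--Suslov equations, {\it Nonlinearity} {\bf 14} (2001),
1555--1567; arXiv:math-ph/0107024.

\bibitem{Kh} A. Ya. Khinchin, {\it Continued Fractions}, University of Chicago
Press, 1964.

\bibitem{Kr} R. Krikorian, R\'eductibilit\'e presque partout des flots
fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 32} (1999), 187--240.

\bibitem{MF} A. S. Mishchenko and A. T. Fomenko, Generalized Liouville method
of integration of Hamiltonian systems, {\it Funct. Anal. Appl.} {\bf 12}
(1978), 113--121.

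\bibitem{Mo} J. Moser, Convergent series expansions for quasi-periodic
motions, {\it Math. Ann.} {\bf 169} (1967), 136--176.

\bibitem{PS} J. Puig and C. Sim\'o, Analytic families of reducible linear
quasi-periodic differential equations, {\it Ergodic Theory Dynam. Systems}
{\bf 26} (2006), 481--524.

\bibitem{ZB} D. V. Zenkov and A. M. Bloch, Dynamics of the $n$-dimensional
Suslov problem, {\it J. Geom. Phys.} {\bf 34} (2000), 121--136.

\bibitem{Zu} N. T. Zung, Torus actions and integrable systems, in
{\it Topological Methods in the Theory of Integrable Systems}, Cambridge
Scientific Publishers, 2006.

\end{thebibliography}

\end{document}
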